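\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\artanh}{\mathrm{artanh}\,}

\begin{document}

\title{A two-way scheme for quantum communication using noisy EPR pairs
and local measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With perfect EPR pairs, one public bit carries one secret bit. We study this
cost when the pairs are depolarized, with error rate $Q$ and visibility
$v=1-2Q$. The best known cost, $1/v^2$, is optimal for all one-way schemes, and
interactive classical processing of the measured bits does not lower it. We give
a two-way scheme that does. Bob passes Alice a qubit that depends faintly on his
outcome, and Alice measures it in a direction that depends on hers. If the
eavesdropper hears only the public discussion, the cost is below $1/v^2$ whenever
the noisy pairs are entangled. If she also holds their purification, it is still
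below $1/v^2$ for $0<Q\le0.5\%$, and it is at most $1+3.8Q+o(Q)$, against the
one-way optimum $1+4Q+o(Q)$. We also show that no scheme costs less than
$1/v=1+2Q+O(Q^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Private communication over a public line needs a resource that the eavesdropper
Eve does not have. Since the work of Bennett and Brassard \cite{bb84} and Ekert
\cite{ekert}, it has been known that quantum mechanics supplies one, for example
in the form of Einstein-Podolsky-Rosen (EPR) pairs. Yan and Zhang \cite{yz} sent
a secret bit by teleportation, at the cost of two public bits. Yan and Gao
\cite{yg} reduced the cost to one bit. In their scheme both parties measure an
EPR pair, and the sender announces the sum modulo 2 of her outcome and the
message bit. Their security argument requires perfect pairs.

Suppose instead that the pairs are depolarized, with error rate $Q$ and
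visibility $v=1-2Q$. Measuring them and correcting all the errors raises the cost
to at least $1/(1-h_2(Q))\approx1+Q\log_2(1/Q)$, where $h_2$ is the binary
entropy in bits. The methods of Ahlswede and Csisz\'ar \cite{ac} and Csisz\'ar
and Narayan \cite{cn} do better. If Eve has no side information, they give
$v^2/(1-v^2)$ key bits per public bit, so that a secret bit costs $1/v^2$ public
bits once the ciphertext is included. Guruswami and Radhakrishnan \cite{gr}
obtained the corresponding tight bounds for common randomness by
hypercontractivity. Liu, Cuff and Verd\'u \cite{lcv} proved that no number of
rounds of discussion improves the ratio $v^2/(1-v^2)$ for these classical data.

For quantum states, the one-way trade-off between common randomness and
communication was studied by Devetak and Winter \cite{dw}. Dong and Yao \cite{dy}
showed that with one-way classical communication, arbitrary collective
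measurements on depolarized EPR pairs do no better than the classical method.
They pointed out that their proof does not reach two-way communication. More
recently, Kundu and Lalonde \cite{kl} showed that the two-way communication
needed to distill EPR pairs from noisy ones is linear in the number distilled.
Wilde \cite{wilde} showed that a second round increases the net randomness
obtained per pair, which is a different quantity from the yield per public bit.
To our knowledge, no scheme with cost below $1/v^2$ has been given.

In this paper we give such a scheme. It uses the fact that a pure qubit tilted
by a small angle $\pm a$ shifts measurement probabilities by an amount of order
$a$, while its entropy is only of order $a^2\ln(1/a)$. The low entropy of
nonorthogonal states has been used before to save memory \cite{gu}. Here it lets
Bob influence Alice's measurement at first order while paying only at second
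order, up to a logarithm. We also prove a lower bound for all two-way schemes,
which shows that our extra cost at low noise is within a factor of two of the
least possible.

\section{Scheme for quantum communication}

\emph{The channel and the cost.} Alice and Bob share as many copies as they wish
of
\begin{equation}
\rho=v|\Phi^+\rangle\langle\Phi^+|+(1-v)\frac I4,\qquad
|\Phi^+\rangle=\frac{|00\rangle+|11\rangle}{\sqrt2},\qquad v=1-2Q,
\end{equation}
where $0<Q<1/2$. Equivalently, each of the three Pauli errors acts on Bob's half
of $|\Phi^+\rangle$ with probability $Q/2$. The state is entangled exactly when
$Q<1/3$. The parties may use any local operations and finitely many rounds of
authenticated public discussion. They have no quantum line, no initial key and
no shared randomness.

Alice is given a uniform $m$-bit message $W$, and Bob outputs $W'$. At most $c$
bits are sent in the two directions together, so the transcript $M$ takes at most
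$2^c$ values. The scheme has error $\epsilon$ if
\begin{equation}\label{sec}
\frac12\Big\|\rho_{WW'ME}-2^{-m}\sum_w|ww\rangle\langle ww|\otimes\rho_{ME}
\Big\|_1\le\epsilon ,
\end{equation}
where Eve's system $E$ purifies all the pairs. The cost $\beta$ is the infimum of
$\limsup c/m$ over sequences of schemes with $m\to\infty$ and $\epsilon\to0$. We
write $\beta_0$ for the cost when $E$ is omitted from (\ref{sec}), and we add an
arrow when only Alice may speak. We shall prove the following.

\medskip\noindent\textbf{Theorem.}
(i) If $0<Q<1/3$, then $\beta_0<1/v^2$.

(ii) If $0<Q\le1/200$, then
\begin{equation}\label{main}
\beta\le1+\frac{3.8\,Q}{1-Q\ln(200/Q)}<\frac1{v^2}.
\end{equation}

(iii) For all $Q$, we have $\beta\ge\beta_0\ge1/v$ and
$\beta^\to\ge\beta_0^\to\ge1/v^2$. Moreover $\beta^\to=1+4Q+o(Q)$ as $Q\to0$.
\medskip

The one-way lower bound is essentially that of Ref.~\cite{dy}, and we rederive it
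for messages. As an example, take $Q=10^{-3}$. Full error correction costs more
than $1.011$ public bits per secret bit, every one-way scheme costs more than
$1.00401$, and (\ref{main}) gives less than $1.00385$.

Below, $\log$ has base 2. Entropies and rates are in nats unless bits are
specified, $h$ is the binary entropy in nats, and $D(\cdot\|\cdot)$ is the
relative entropy.

\medskip
\emph{Obtaining a few perfect pairs.} The scheme uses a small number of perfect
EPR pairs (ebits), and the discussion needed to distill them must be counted. Let
$\kappa$ be the least asymptotic number of public bits per distilled ebit. We
claim that
\begin{equation}\label{price}
\kappa<\infty\quad(Q<1/3),\qquad\qquad \kappa\le26\,Q\quad(Q\le1/200).
\end{equation}

We use the hashing protocol \cite{bdsw}. Given many independent blocks of $k$
pairs, each with a Pauli error of entropy $S<k$ bits, it yields $k-S$ ebits per
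block for $S$ bits sent by Alice. Its random choices can be fixed in advance by
averaging. For $Q<1/3$, finitely many recurrence steps \cite{bbpssw} bring $\rho$
into the range where hashing works. They have positive yield and use a bounded
number of bits per input pair. This proves the first claim.

Put $p=3Q/2$. For a single pair,
$S=h_2(p)+p\log3\le\frac32Q\log(2e/Q)$. If $10^{-4}\le Q\le1/200$, then
$S\le23.7Q$ and $S\le0.076$, so $\kappa\le S/(1-S)\le26Q$.

For $Q<10^{-4}$ we discard faulty blocks instead of locating their errors, in the
spirit of amortized equality testing \cite{fknn}. Let $k$ be the largest integer
with $(1-p)^k\ge1/2$, and let $\ell=\lceil3\log k\rceil$. Then
$k\ge0.46/Q\ge4600$ and $\ell\le k/100$. Take independent commuting $k$-qubit
Pauli operators $G_1,\dots,G_\ell$. On each block of $k$ pairs, Alice measures
$G_j$ and Bob measures its transpose, for $j=1,2,\dots$ in turn. Their outcomes
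differ exactly when the error anticommutes with $G_j$, and the block is then
discarded. Let $\tau$ be the index at which this happens, with $\tau=0$ for a
block that is kept. Let $P_{\rm bad}$ be the probability that a block has a
nonidentity error and is kept.

If the sequence $(G_j)$ is uniformly random, a fixed nonidentity error commutes
with its first $j$ members with probability
$(2^{2k-j}-1)/(2^{2k}-1)\le2^{-j}$. On average over the sequence, therefore,
${\rm E}\,\tau\le\frac12\sum_{j\ge1}2^{1-j}=1$ and $P_{\rm bad}\le k^{-3}$. Fix
one sequence with ${\rm E}\,\tau+k^2P_{\rm bad}\le1+1/k$ and use it for all
blocks. The geometric distribution has the largest entropy for a given mean, so
$H(\tau)\le2.001$ bits.

The parties treat many blocks in parallel. Let $q_j$ be the probability that a
block which reaches round $j$ fails there. By Slepian-Wolf coding \cite{sw}, Bob
learns Alice's outcomes in that round from $h_2(q_j)$ bits per remaining block.
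He names the failed blocks with the same number of bits. By the chain rule, all
rounds together take $2H(\tau)$ bits per original block.

After local Clifford operations, a kept block consists of $k-\ell$ pairs that
carry a Pauli error with probability at most $3/k^2$. This error has entropy at
most $h_2(3/k^2)+6/k\le0.002$ bits, and hashing removes it. Each original block
thus yields at least $\frac12(k-\ell-0.002)\ge0.225/Q$ ebits for at most $4.004$
bits. Hence $\kappa\le18Q$ in this range, and (\ref{price}) is proved.

\medskip
\emph{The scheme.} Let $\sigma_1$ and $\sigma_3$ be the bit-flip and phase-flip
Pauli matrices. Choose nonnegative numbers with $a^2+b^2\le1$ and $f^2+g^2\le1$.
For $x,y,t\in\{\pm1\}$ put
\begin{equation}
\omega_y=\tfrac12(I+ya\,\sigma_1+b\,\sigma_3),\qquad
F_{t|x}=\tfrac12\big[I+t(g\,\sigma_1+xf\,\sigma_3)\big].
\end{equation}
The following steps are carried out on a long block of $n$ pairs.

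\begin{enumerate}
\item Alice and Bob measure $\sigma_3$ on each pair, with outcomes $X$ and $Y$.
\item For each outcome $y$, Bob prepares two qubits $CD$ in a pure state whose
marginal on $C$ is $\omega_y$. He transfers the qubits $C$ to Alice by
compressing and teleporting them.
\item Alice measures each $C$ with $\{F_{t|x}\}_t$, and both parties learn the
outcomes $T$. This step is also done in compressed form.
\item They hash the string of outcomes $T$ to a key. Alice announces the sum
modulo 2 of the key and her message.
\end{enumerate}

For $Q=0$, $a=g=0$ and $b=f=1$, we have $T=X=Y$ and recover the scheme of
Ref.~\cite{yg}. In general,
\begin{equation}\label{ptxy}
P(t|x,y)=\tfrac12[1+t(sx+uy)],\qquad s=fb,\quad u=ga .
\end{equation}
Define $J(z)=\ln2-h(\frac{1+z}2)=\sum_{j\ge1}z^{2j}/[2j(2j-1)]$, so that
$J'(z)=\artanh z$. The variables $X$, $Y$ and $T$ are each uniform, and
${\rm E}[XY]=v$. Hence
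\begin{equation}\label{infos}
I(T;X)=J(s+vu),\qquad I(T;Y)=J(vs+u).
\end{equation}

\medskip
\emph{The classical information used.} All entropies here refer to one pair. Let
$R$ purify $XYCD$; it consists of $E$ and copies of $X$ and $Y$. We use three
known coding theorems. Each holds with vanishing error in trace distance as
$n\to\infty$, at rates arbitrarily close to those stated.

(a) State redistribution \cite[Theorem 1]{yd}. Consider copies of a pure state
shared by a sender, a receiver who holds $B$, and a reference $R$. A subsystem
$C$ of the sender can be transferred with $\frac12I(C;R|B)$ qubits and
$H(C|B)-\frac12I(C;R|B)$ ebits per copy.

(b) Measurement compression with quantum side information
\cite[Theorem 12]{whbh}. In the same setting, a measurement by the sender with
outcome $T$ can be simulated with classical communication at rate $I(T;R|B)$ and
shared randomness at rate $H(T|RB)$. Both parties obtain the outcomes, and the
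joint state of the outcomes and the reference is reproduced.

(c) Privacy amplification \cite{renner}. Suppose that a string and Eve's system
are asymptotically in the state $\rho_{TE}^{\otimes n}$, and that Eve also sees
a classical message of rate $c'$. Then a key of rate $H(T|E)-c'$ can be
extracted. As the state is known, the hash function can be fixed in advance.

In step 2 Bob keeps $YD$ and Alice holds $X$. Since the total state is pure, and
$CD$ is pure given $Y$, we have $H(C|RX)=-H(C|YD)=H(C|Y)$. Thus
\begin{equation}
I(C;R|X)=H(C|X)-H(C|Y)=I(Y;C|X).
\end{equation}
Teleporting a qubit takes two bits and one ebit. By (a), step 2 therefore uses
public communication at rate $I(Y;C|X)$ and ebits at rate $H(C|X)$.

By (b), step 3 uses communication at rate $c'=I(T;RYD)-I(T;YD)$. To evaluate it,
imagine the measurement made with Kraus operators $\sqrt{F_{t|x}}$, and call the
qubit after the measurement $C'$. Given $T$, the state of $XC'RYD$ is pure. Hence
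\begin{align}
I(T;RYD)&=H(XC)-H(XC'|T)=I(T;X)+H(C|X)-H(C'|XT),\\
I(T;YD)&=I(T;Y)+H(C|Y)-H(D|YT).
\end{align}
Also $H(C'|XT)\ge H(C'|XYT)=H(D|XYT)$. It follows that
\begin{equation}
c'\le I(T;X)-I(T;Y)+I(Y;C|X)+I(X;D|YT).
\end{equation}
So the discussion before the ciphertext, including distillation, has rate at most
\begin{equation}\label{Lambda}
\Lambda=I(T;X)-I(T;Y)+2I(Y;C|X)+I(X;D|YT)+\kappa H(C|X).
\end{equation}

We next count the key. The distilled ebits are asymptotically pure, so they are
independent of all that Eve holds and has heard. The teleportation outcomes are
uniform and independent of the resulting state. Only the message of step 3 needs
to be charged in (c). The shared randomness for step 3 is taken from earlier
secret key. The net key rate is then
\begin{equation}\label{key}
H(T|E)-c'-H(T|RYD)=H(T|E)-H(T|YD)\ge I(T;Y)-I(T;E)=:K .
\end{equation}

Suppose that $K>0$. The parties run $L$ blocks in succession, and each block
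supplies the randomness for the next. For the first block they measure distilled
ebits, which takes $O(n)$ public bits independently of $L$. The errors of the
steps add, by the triangle inequality. Letting first $n$ and then $L$ tend to
infinity, and adding the ciphertext, we obtain
\begin{equation}\label{cost}
\beta\le1+\frac{\Lambda}{I(T;Y)-I(T;E)},\qquad
\beta_0\le1+\frac{\Lambda}{I(T;Y)} .
\end{equation}
Each bound holds when its denominator is positive. The second comes from the same
argument with $E$ left in $R$ but withheld from Eve.

\medskip
\emph{Every entangled pair gives a saving.} Fix $0<Q<1/3$. For small $\theta>0$
take
\begin{equation}
f=\sin\theta,\quad g=\cos\theta,\quad a=\sin(\theta^2),\quad b=\cos(\theta^2).
\end{equation}
Now $\omega_y$ is pure, so $D$ can be dropped, and
\begin{equation}\label{small}
I(Y;C|X)=H(C|X)\le H(C)=h\Big(\frac{1-b}2\Big)=O\big(\theta^4\ln(1/\theta)\big).
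\end{equation}
By (\ref{Lambda}) and (\ref{cost}),
\begin{equation}\label{b0}
\beta_0\le\frac{I(T;X)+(2+\kappa)H(C|X)}{I(T;Y)} .
\end{equation}
Here $s=\theta+O(\theta^3)$ and $u=\theta^2+O(\theta^4)$, so (\ref{infos}) gives
\begin{equation}\label{gain}
I(T;Y)-v^2I(T;X)=\tfrac12\big[(vs+u)^2-v^2(s+vu)^2\big]+O(\theta^4)
=v(1-v^2)\theta^3+O(\theta^4).
\end{equation}
Since $\kappa$ is finite, (\ref{small}) shows that this exceeds
$v^2(2+\kappa)H(C|X)$ for small $\theta$. The right side of (\ref{b0}) is then
less than $1/v^2$, which proves (i).

The same choice shows that the bound of Ref.~\cite{dy}, namely $1-v^2$
communicated bits per bit of common randomness, fails for two-way discussion.
Without a secrecy requirement, the net rate (\ref{key}) is replaced by
$H(T)-H(T|RY)\ge I(T;X)$. By (\ref{small}) and (\ref{gain}),
$\Lambda<(1-v^2)I(T;X)$ for small $\theta$.

\medskip
\emph{Eve holds the purification.} Now let $Q\le1/200$. For fixed distinct pure
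states $\omega_\pm$, the term $I(Y;C|X)$ is of order $Q\ln(1/Q)$. To remove the
logarithm we let $C$ be slightly entangled with $D$. Take
\begin{equation}
\nu=10^{-6},\quad r=\sqrt{a^2+b^2}=1-2\nu,\quad a=0.018,\quad
s=0.2325,\quad u=0.0175 .
\end{equation}
Then $g=u/a=35/36$ and $f^2=s^2/b^2\le0.05408$, so
$1-f^2-g^2\ge7\times10^{-4}$. Put $z=s+u=1/4$. We have
$\artanh z=\frac12\ln\frac53\le0.255413$ and $J(z)\ge0.03158$. We bound the terms
of (\ref{Lambda}) in turn.

First, by (\ref{infos}) and the convexity of $J$,
\begin{equation}\label{t1}
I(T;X)-I(T;Y)\le2Q(s-u)\,\artanh z\le0.10983\,Q .
\end{equation}

Second, the Holevo information of an ensemble is at most its mean relative
entropy to any fixed state. Given $X=x$, we take that state to be $\omega_x$.
Since $\ln\omega_x$ equals $(\artanh r)(xa\sigma_1+b\sigma_3)/r$ plus a multiple
of $I$, and $\artanh r\le6.908$,
\begin{equation}\label{t2}
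I(Y;C|X)\le Q\,D(\omega_-\|\omega_+)=2Qa^2\,\frac{\artanh r}r\le0.00448\,Q .
\end{equation}

Third, fix $y$ and $t$. Let $\delta$ and $\delta'$ be the states of $D$ for $x=y$
and $x=-y$ respectively. Write Bob's state in its Schmidt bases as
$\sqrt{1-\nu}\,|00\rangle+\sqrt\nu\,|11\rangle$. By (\ref{ptxy}),
$3/8\le P(t|x,y)\le5/8$. Hence $\langle1|\delta|1\rangle$ and
$\langle1|\delta'|1\rangle$ are at most $\eta=8\nu/3$, and
\begin{equation}
\det\delta=\frac{\nu(1-\nu)(1-f^2-g^2)}{4P(t|y,y)^2}\ge4\times10^{-10}.
\end{equation}
Let $\delta$ have eigenvalues $1-\lambda\ge\lambda$, with eigenvectors $e_0$ and
$e_1$. Then $\det\delta\le\lambda\le\eta$ and
$|\langle0|e_1\rangle|^2=|\langle1|e_0\rangle|^2\le\eta/(1-\eta)$. By the
positivity of $\delta'$,
\[
\langle e_1|\delta'|e_1\rangle\le\big(|\langle0|e_1\rangle|+\sqrt\eta\big)^2
\le\frac{4\eta}{1-\eta}.
\]
Consequently
\[
D(\delta'\|\delta)\le-\Tr\delta'\ln\delta
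\le-\ln(1-\eta)+\frac{4\eta}{1-\eta}\times21.7\le0.00024 .
\]
The event $X\ne Y$ has probability $Q$, so the same bound on the Holevo
information gives
\begin{equation}\label{t3}
I(X;D|YT)\le0.00024\,Q .
\end{equation}

Fourth, $H(C|X)=h(\nu)+I(Y;C|X)\le(1.49+2.24)\times10^{-5}$. By (\ref{price}),
\begin{equation}\label{t4}
\kappa H(C|X)\le0.00097\,Q .
\end{equation}
Inserting (\ref{t1}), (\ref{t2}), (\ref{t3}) and (\ref{t4}) in (\ref{Lambda}), we
find
\begin{equation}\label{Lnum}
\Lambda\le0.12\,Q\le3.8\,Q\,J(z).
\end{equation}

It remains to bound Eve's information. Purify $\rho$ by attaching orthogonal
states of $E$ to the four Bell states. Eve's states for $X\ne Y$ and for $X=Y$
lie in orthogonal subspaces, and $T$ is uniform in both cases. If $X\ne Y$, she
knows $X$, and her information about $T$ is $J(s-u)$. This is at most
$(0.86)^2J(z)\le0.74J(z)$, because $J(z)/z^2$ is increasing.

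If $X=Y=x$, her state is $\sqrt{1-\mu}\,|0\rangle+x\sqrt\mu\,|1\rangle$, where
$\mu=Q/[2(1-Q)]$. Its average has entropy $h(\mu)$. Given $T=t$, the mean of $x$
is $tz$, so the smaller eigenvalue $\mu'\le\mu$ of her state satisfies
$\mu'(1-\mu')=\mu(1-\mu)(1-z^2)$. This implies $\mu'\ge\frac Q2(1-z^2)=15Q/32$
and
\[
(1-Q)(\mu-\mu')=\frac{Qz^2}2\,\frac{1-\mu}{1-\mu-\mu'}
\le1.003\,\frac{Qz^2}2\le QJ(z).
\]
By concavity, $h(\mu)-h(\mu')\le(\mu-\mu')\ln(1/\mu')$. Therefore
\begin{equation}
I(T;E)=QJ(s-u)+(1-Q)[h(\mu)-h(\mu')]\le QJ(z)\Big(0.74+\ln\frac{32}{15Q}\Big).
\end{equation}
By convexity, $I(T;Y)=J(z-2Qs)\ge J(z)-2Qs\,\artanh z\ge J(z)(1-3.77Q)$. Since
$\frac{32}{15}e^{4.51}<200$,
\begin{equation}
K\ge J(z)\,[1-Q\ln(200/Q)] .
\end{equation}
This is positive, as $Q\ln(200/Q)\le0.053$. With (\ref{cost}) and (\ref{Lnum}),
it proves the first inequality in (\ref{main}). For the second, note that
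\[
\frac1{v^2}-1=\frac{4Q(1-Q)}{(1-2Q)^2}\ge4Q(1+3Q),
\]
while for $Q\le1/200$,
\[
(1+3Q)[1-Q\ln(200/Q)]\ge1-Q[\ln(200/Q)-2.8]\ge0.96>3.8/4 .
\]
So (ii) holds.

\medskip
\emph{Limits for all schemes.} As in Refs.~\cite{gr,dy}, we use
hypercontractivity. Suppose that a scheme uses $n$ pairs. Let $\tr=2^{-n}\Tr$ and
$\|A\|_p=(\tr|A|^p)^{1/p}$, and let $\Delta_v$ be the depolarizing channel of
visibility $v$ applied to each of $n$ qubits. King \cite[Theorem 1]{king},
extending Montanaro and Osborne \cite{mo}, proved that
\begin{equation}\label{hc}
\|\Delta_v(A)\|_q\le\|A\|_p\qquad\text{for }1<p<q,\quad v^2\le\frac{p-1}{q-1}.
\end{equation}
For $0\le A,B\le I$ it follows that
\begin{equation}\label{rect}
\Tr[\rho^{\otimes n}(A\otimes B)]
=\tr[\Delta_{\sqrt v}(A)\,\Delta_{\sqrt v}(B^{\mathsf T})]
\le\|A\|_{1+v}\|B\|_{1+v}\le(\tr A\;\tr B)^{1/(1+v)} .
\end{equation}

Compose each party's local operations along a transcript $\gamma$. For the
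message $w$, the probability of this transcript and of the output $w'$ then has
the form
\[
P(\gamma,w'|w)=\Tr[\rho^{\otimes n}(A_{\gamma w}\otimes B_{\gamma w'})].
\]
All these operators lie between $0$ and $I$, and
$\sum_{\gamma,w'}A_{\gamma w}\otimes B_{\gamma w'}=I$ for each $w$. Hence the
numbers $N_\gamma=(\sum_w\tr A_{\gamma w})(\sum_{w'}\tr B_{\gamma w'})$ add up to
$2^m$. Let $P(\gamma)$ be the distribution of the transcript. Using (\ref{sec})
without $E$, then (\ref{rect}), and then the Cauchy-Schwarz inequality twice, we
obtain
\begin{align}
1-\epsilon&\le2^{-m}\sum_{\gamma,w}\min\{P(\gamma,w|w),P(\gamma)\}
\le2^{-m}\sum_{\gamma,w}P(\gamma,w|w)^{\frac{1+v}2}P(\gamma)^{\frac{1-v}2}
\nonumber\\
&\le2^{-m}\sum_\gamma P(\gamma)^{\frac{1-v}2}
\sum_w\sqrt{\tr A_{\gamma w}\,\tr B_{\gamma w}}
\le2^{-m}\sum_\gamma P(\gamma)^{\frac{1-v}2}\sqrt{N_\gamma}\nonumber\\
&\le2^{-m/2}\Big(\sum_\gamma P(\gamma)^{1-v}\Big)^{1/2}\le2^{(vc-m)/2}.
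\end{align}
The last step holds because there are at most $2^c$ transcripts. Thus
$\beta_0\ge1/v$, and at any lower cost the error tends to one exponentially fast.

Suppose now that only Alice speaks. Put $q=1+\zeta$ and $p=1+v^2\zeta$ in
(\ref{hc}), and differentiate at $\zeta=0$. For every $n$-qubit state $\sigma$
this gives
\[
D\big(\Delta_v(\sigma)\,\big\|\,2^{-n}I\big)\le v^2D\big(\sigma\,\big\|\,2^{-n}I\big).
\]
Alice's operators $\{A_{\gamma w}\}_\gamma$ form a measurement, with
$P(\gamma|w)=\tr A_{\gamma w}$. Given $w$ and $\gamma$, Bob's qubits $B^n$ are in
the state $\Delta_v(\sigma_{\gamma w})$, where
$\sigma_{\gamma w}=A_{\gamma w}^{\mathsf T}/\Tr A_{\gamma w}
\le2^{-n}I/P(\gamma|w)$. Their average state is $2^{-n}I$. Hence, in bits,
\[
I(WM;B^n)\le v^2H(M|W)\le v^2c .
\]
By (\ref{sec}), $W$ can be coupled to a uniform string independent of $M$ so that
the two differ with probability at most $\epsilon$. Fano's inequality then gives
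$I(W;M)\le\epsilon m+1$. Applied to Bob's output, it gives
$I(W;MB^n)\ge(1-\epsilon)m-1$. Since $I(W;MB^n)\le I(W;M)+I(WM;B^n)$, we get
$(1-2\epsilon)m\le v^2c+2$. So $\beta_0^\to\ge1/v^2$.

Finally, take $a=g=0$, $b=1$ and $0<f<1$ in our scheme. Step 2 is then
unnecessary, and for small $Q$ the initial randomness comes from one-way hashing,
so only Alice speaks. As $Q\to0$ we have $I(T;E)\le H(E)\to0$, and (\ref{cost})
gives
\[
\limsup_{Q\to0}\frac{\beta^\to-1}Q\le\frac{2f\,\artanh f}{J(f)} .
\]
The right side tends to $4$ as $f\to0$. This completes the proof of (iii).

\section{Summary}

We have described a scheme for secret communication over depolarized EPR pairs,
in which Bob sends Alice a faint quantum record of his outcomes before she fixes
the key. When Eve has no access to the noise, the scheme uses fewer public bits
per secret bit than every one-way scheme, for every noisy entangled pair. When
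she holds the purification, the same is true for error rates up to $0.5\%$. At
low noise the least cost lies between $1+2Q$ and $1+3.8Q+o(Q)$, whereas the
one-way optimum is $1+4Q+o(Q)$.

The results are asymptotic. They assume independent pairs in a known state and
collective operations on long blocks, and the saving in public bits is paid for
by using more pairs. We have not determined the exact coefficient between $2$ and
$3.8$, nor whether two-way discussion lowers the cost for separable pairs.

\end{document}
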